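\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\mH}{\mathcal H}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\mW}{\mathcal W}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hi}{H^\infty}
\newcommand{\mult}{\operatorname{Mult}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Int}{\operatorname{Int}}

\title[Multipliers and interpolation in Hardy-Orlicz spaces]
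{Multipliers and free interpolation in arbitrary Hardy-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the multiplier algebra and the free interpolating sequences of the Hardy-Orlicz space defined by an arbitrary strongly convex function $\vp$. Both are governed by the function $\Theta(x)=x+\vp((\vp')^{-1}(x))$. This closes the gap between Hartmann's upper and lower bounds for the multipliers. For $\vp(t)=e^{\sqrt t}$, for instance, the multiplier algebra is exactly $\bigcup_{p>0}H^p$. We also find all $\vp$ for which free interpolation is characterized by the Carleson condition, by a maximal function condition, or by the interpolation of bounded sequences with multipliers. In particular, two questions of Hartmann on the Carleson condition have affirmative answers.
\end{abstract}

\maketitle

\section{Introduction}

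Write $\DD$ for the unit disk, $\T$ for its boundary and $N^+$ for the Smirnov class. If $X$ is a set of holomorphic functions on $\DD$, then $\mult(X)$ consists of the holomorphic $g$ with $gX\subset X$. A convex nondecreasing function $\vp:\R\to[0,\infty)$ is \emph{strongly convex} when $\vp(t)/t\to\infty$ as $t\to\infty$. With $\Phi=\vp\circ\log$ it defines the Hardy-Orlicz class, the Hardy-Orlicz space and the space of finite elements:
\[
 \mH_\Phi=\Big\{f\in N^+:\int_\T\Phi(|f|)\,dm<\infty\Big\},\qquad
 \mH^*_\Phi=\bigcup_{a>0}a\mH_\Phi,\qquad
 \mH^\circ_\Phi=\bigcap_{a>0}a\mH_\Phi .
\]
The three coincide under the $\tilde\Delta_2$-condition $\vp(t+2)=O(\vp(t))$, $t\to\infty$.

For $\vp(t)=e^{pt}$ we get $H^p$, whose multipliers are the bounded functions. When $\vp(2t)=O(\vp(t))$ we get the ``big'' Hardy-Orlicz spaces, which are algebras. After earlier work of Hasumi and Kataoka \cite{HK}, Hartmann \cite{H10} studied the range in between. Under growth conditions on $\vp$, his main results \cite[Theorems 3.1 and 3.4]{H10} bound the multiplier algebra from below and from above. For $\vp(t)=e^{t^\alpha}$, $0<\alpha<1$, they say the following, with $w=\log_+|g|$ and $\beta=\alpha/(1-\alpha)$. In order that $g\in N^+$ be a multiplier, it is sufficient that $\exp(\eps w^\beta)$ be integrable for some $\eps>0$, and it is necessary that $\exp\big(\delta(w/\log(2+w))^\beta\big)$ be integrable for all $\delta>0$. Multipliers between Orlicz spaces of \emph{convex} Young functions have since been completely described \cite{LT,KT}. This does not settle the present problem, because unbounded multipliers of $\mH_\Phi$ occur only for nonconvex $\Phi$.

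The motivation in \cite{H10} is free interpolation (Definition \ref{def:int}). For a Blaschke sequence $\Lambda$ put
\[
 D_\lambda=\log\frac1{|B_{\Lambda\setminus\{\lambda\}}(\lambda)|},\qquad\lambda\in\Lambda,
\]
where $B_E$ is the Blaschke product with zero set $E$. The Carleson condition \cite{Ca} is $\sup_\lambda D_\lambda<\infty$. By \cite{H99} it characterizes free interpolation in $\mH_\Phi$ if $\vp$ satisfies $\tilde\Delta_2$ and
\begin{equation}\tag{$V_2$}
 \vp(t+a)\ge2\vp(t)\quad\text{for some $a>0$ and all large $t$.}
\end{equation}
In $N^+$ and in big Hardy-Orlicz spaces, the criterion is instead that $(D_\lambda)$ have a suitable harmonic majorant \cite{HMNT,H07}; see also \cite{Ma} for spaces defined by modulus functions. The intermediate case, and explicitly $\vp(t)=e^{\sqrt t}$, was left open in \cite{H07}. In \cite{H10} the following two problems are posed.

\begin{question}\label{q1}
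Must a Hardy-Orlicz space whose free interpolating sequences are the Carleson sequences lie in $\bigcup_{p>0}H^p$?
\end{question}

\begin{question}\label{q2}
Suppose a Hardy-Orlicz space strictly contains $\bigcup_{p>0}H^p$ and has only bounded multipliers. Must it have a free interpolating sequence that violates the Carleson condition?
\end{question}

We solve both the multiplier problem and the interpolation problem for $\mH_\Phi^*$ and $\mH_\Phi^\circ$, with no condition on $\vp$. After a harmless smoothing of $\vp$, set
\begin{equation}\label{eq:Theta}
 \Theta(x)=x+\vp\big((\vp')^{-1}(x)\big),\qquad
 \psi(s)=\sup_{x\ge0}\big(sx-\Theta(x)\big)\in[0,\infty].
\end{equation}
{\bf Theorem \ref{thm:mult}} states that
\[
 \mult(\mH^*_\Phi)=\mult(\mH^\circ_\Phi)
 =\Big\{g\in N^+:\int_\T\psi(\eps\log_+|g|)\,dm<\infty\text{ for some }\eps>0\Big\}.
\]
{\bf Theorem \ref{thm:int}} states that $\Lambda$ is free interpolating for either space if and only if, for all $c_\lambda\ge0$,
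\[
 \int_\T\Theta\Big(\sum_\lambda c_\lambda P_\lambda\Big)dm<\infty
 \quad\Longrightarrow\quad\sum_\lambda c_\lambda D_\lambda<\infty ,
\]
where $P_\lambda$ is the Poisson kernel. Conditions on such sums of Poisson kernels appear in \cite{HMNT,H07} as dual forms of the existence of a harmonic majorant. Here $\Theta$ need not be convex, and our condition can be strictly weaker than the existence of a majorant coming from a multiplier.

{\bf Theorem \ref{thm:three}} decides exactly when the criterion reduces to a harmonic majorant, to a maximal function condition, or to the Carleson condition. The last happens if and only if $(V_2)$ holds, which answers both questions. For $\vp(t)=e^{t^\alpha}$ we obtain a geometric characterization ({\bf Corollary \ref{cor:model}}).

Section \ref{S2} contains the notation and two lemmas. Multipliers are described in Section \ref{S3} and compared in Section \ref{S4}. Section \ref{S5} is devoted to interpolation.

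Integrals are taken with respect to normalized Lebesgue measure, over $\T$ unless otherwise indicated, and $|E|$ is the measure of $E$. We write $P[u](\lambda)=\int uP_\lambda$, and $[e^u]$ for the outer function of modulus $e^u$ on $\T$.

\section{Orlicz classes and Hardy-Orlicz spaces}\label{S2}

Adding a bounded function to $\vp$ changes none of the three classes. On $[0,\infty)$ the nondecreasing unbounded function $\vp'$ differs by an integrable function from an increasing homeomorphism of $[0,\infty)$. We may and will therefore assume that $\vp$ is \emph{normalized}:
\[
 \vp=0\text{ on }(-\infty,0],\qquad
 \vp'\text{ is an increasing homeomorphism of }[0,\infty).
\]
The results hold for any choice of normalization. Put $\tau=(\vp')^{-1}$ on $[0,\infty)$, and define $\Theta$ and $\psi$ by \eqref{eq:Theta}. We shall constantly use
\begin{align}
 \vp'(t)(s-t)&\le\vp(s)-\vp(t), &&s,t\in\R,\label{eq:tangent}\\
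 sx&\le\psi(s)+\Theta(x), &&s,x\ge0.\label{eq:young}
\end{align}
The function $\Theta$ is an increasing homeomorphism of $[0,\infty)$. Set
\[
 \rho(x)=\frac{\Theta(x)}x,\qquad
 \gamma(t)=\inf_{s\ge t}\frac{\vp(s)}{\vp'(s)}\qquad(x,t>0),
\]
with $\rho(0)=1$ and $\gamma(0)=0$. We have $\rho(\vp'(t))=1+\vp(t)/\vp'(t)\le1+t$ for $t>0$. Thus $\rho\ge1$ and $\rho$ is continuous on $[0,\infty)$.

The function $\psi$ is convex, nondecreasing and lower semicontinuous. It vanishes on $(-\infty,1]$, and $\psi(s)/s\to\infty$. If $\rho(x)\to\infty$, that is, if $\vp'/\vp\to0$, then $\psi$ is finite everywhere. Otherwise $\psi(s)=\infty$ for $s>\liminf_{x\to\infty}\rho(x)$.

It is convenient to work with logarithms of moduli. For measurable functions on $\T$ define
\begin{align*}
 \mU^*&=\{u\ge0:\textstyle\int\vp(u-a)<\infty\text{ for some }a\in\R\},\\
 \mU^\circ&=\{u\ge0:\textstyle\int\vp(u-a)<\infty\text{ for all }a\in\R\},\\
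 \mW&=\{w\ge0:\textstyle\int\psi(\eps w)<\infty\text{ for some }\eps>0\}.
\end{align*}
Call a nonempty set $\mV$ of nonnegative integrable functions \emph{solid} if it is stable under passing to smaller nonnegative measurable functions, taking the maximum of two functions, and adding positive constants. Then
\[
 X(\mV)=\{f\in N^+:\log_+|f|\in\mV\}
\]
is a vector space which contains the constants and is stable under multiplication by $\Hi$. The three sets above are solid, $X(\mU^*)=\mH_\Phi^*$ and $X(\mU^\circ)=\mH_\Phi^\circ$. Since $\mW$ is a convex cone, $X(\mW)$ is an algebra.

\subsection{Two lemmas}
The first lemma supplies the test functions for both main theorems.

\begin{lemma}\label{lem:test}
Let $h_n\ge0$, $n\ge1$, be bounded functions with $\int\Theta(h_n)\le2^{-n}$. There is $u\in\mU^\circ$ such that
\[
 \sup_n\int(v-u)h_n<\infty\qquad\text{for every }v\in\mU^*.
\]
\end{lemma}

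\begin{proof}
Put $u_n=\tau(h_n)$, so that $\int h_n+\int\vp(u_n)\le2^{-n}$, and let $u=\sup_n(u_n-n)_+$. For $a\ge0$,
\[
 \vp(u+a)\le\vp(a)+\sum_n\vp(u_n-n+a).
\]
The terms with $n<a$ are bounded, and the others have integral at most $2^{-n}$. Hence $u\in\mU^\circ$. Now let $\int\vp(v-a)<\infty$ with $a\ge0$. By \eqref{eq:tangent},
\[
 (v-u)h_n\le(v-a-u_n)\vp'(u_n)+(a+n)h_n\le\vp(v-a)+(a+n)h_n .
\]
The integral of the right hand side is at most $\int\vp(v-a)+(a+n)2^{-n}$.
\end{proof}

For a countable set $\Lambda\subset\DD$ and nonnegative numbers $c=(c_\lambda)_{\lambda\in\Lambda}$, write $Sc=\sum_\lambda c_\lambda P_\lambda$. The second lemma is a standard minimax argument.

\begin{lemma}\label{lem:minimax}
Let $\mK$ be a nonempty, closed, convex and uniformly integrable subset of real $L^1(\T)$, and let $y_\lambda\in\R$, $\lambda\in\Lambda$. Suppose that for each nonzero finitely supported $c\ge0$ there is $v\in\mK$ with $\int v\,Sc\ge\sum c_\lambda y_\lambda$. Then some $v\in\mK$ satisfies $P[v](\lambda)\ge y_\lambda$ for all $\lambda\in\Lambda$.
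\end{lemma}

\begin{proof}
By the Dunford-Pettis theorem, $\mK$ is weakly compact. For finite $F\subset\Lambda$, the compact convex set $\{(P[v](\lambda)-y_\lambda)_{\lambda\in F}:v\in\mK\}$ meets $[0,\infty)^F$. Indeed, otherwise strict separation would give a nonzero $c\ge0$, supported in $F$, with $\sum c_\lambda(P[v](\lambda)-y_\lambda)<0$ for all $v\in\mK$. So the weakly closed sets $\{v\in\mK:P[v](\lambda)\ge y_\lambda\}$ have the finite intersection property.
\end{proof}

The hypothesis is homogeneous in $c$, so we may rescale $c$ when checking it.

\section{Multipliers - the exact description}\label{S3}

All our spaces contain the constants, so their multipliers belong to $N^+$.

\begin{theorem}\label{thm:mult}
Let $\vp$ be any normalized strongly convex function, let $g\in N^+$, and put $w=\log_+|g|$ on $\T$. The following are equivalent.
\begin{itemize}
\item[(a)] $g\in\mult(\mH_\Phi^*)$.
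\item[(a$'$)] $g\in\mult(\mH_\Phi^\circ)$.
\item[(b)] There are $r,C>0$ such that $\int wh\le C$ for all bounded $h\ge0$ with $\int\Theta(h)\le r$.
\item[(c)] $w\in\mW$.
\item[(d)] $w\le C(1+\gamma(v))$ for some $C>0$ and some $v\ge0$ with $\int\vp(v)<\infty$.
\end{itemize}
\end{theorem}

The step from (b) to (c) is a classical splitting argument from the duality theory of Orlicz spaces; compare \cite{LT}. The step from (d) to (a) is the argument of \cite[Theorem 3.1]{H10}.

\begin{proof}
(a) or (a$'$) $\Rightarrow$ (b). If (b) fails, there are bounded $h_n\ge0$ with $\int\Theta(h_n)\le2^{-n}$ and $\int wh_n>n$. Take $u$ from Lemma \ref{lem:test}, and let $f=[e^u]\in\mH_\Phi^\circ$. Under either assumption $fg\in\mH_\Phi^*$, so that
\[
 v:=u+w=\max(u,\log_+|fg|)\in\mU^*.
\]
By the lemma, $\int wh_n$ is bounded, a contradiction.

(b) $\Rightarrow$ (c). Let $h\ge0$ be bounded. We can split $\T$ into at most $1+r^{-1}\int\Theta(h)$ arcs, on each of which the integral of $\Theta(h)$ is at most $r$. Applying (b) on each arc and setting $\eps=r/C$, we get
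\[
 \int\big(\eps wh-\Theta(h)\big)\le r .
\]
Enumerate the nonnegative rationals as $x_1=0,x_2,\dots$. A measurable choice of $h$ with values in $\{x_1,\dots,x_k\}$ gives $\int\max_{j\le k}(\eps wx_j-\Theta(x_j))\le r$. By monotone convergence, $\int\psi(\eps w)\le r$.

(c) $\Rightarrow$ (d). Let $\psi(\eps w)$ be integrable, and define $v>0$ by $\vp(v)=1+\psi(\eps w)$. At almost every point, for all $s\ge v$, inequality \eqref{eq:young} gives
\[
 \eps w\,\vp'(s)\le\psi(\eps w)+\vp'(s)+\vp(s)\le\vp'(s)+2\vp(s).
\]
Dividing by $\vp'(s)$ and taking the infimum yields $\eps w\le1+2\gamma(v)$.

(d) $\Rightarrow$ (a) and (a$'$). If $\gamma(t)>0$, then $(\log\vp)'\le1/\gamma(t)$ on $[t,\infty)$. Hence
\begin{equation}\label{eq:adm}
 \vp(t+\gamma(t))\le e\,\vp(t),\qquad t\ge0.
\end{equation}
Apply this with $t=\max(u-a,v)$. As $\gamma$ is nondecreasing, we obtain
\[
 \vp(u+\gamma(v)-a)\le e\,\vp(u-a)+e\,\vp(v).
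\]
Thus $\mU^*$ and $\mU^\circ$ are stable under addition of $\gamma(v)$. By iteration and solidity they are stable under addition of $w$. Since $\log_+|fg|\le\log_+|f|+w$, the proof is complete.
\end{proof}

Let $\Alg(\mathcal F)$ denote the algebra generated by $\mathcal F$.

\begin{corollary}\label{cor:mult}
If $\vp'(t)/\vp(t)\to0$ as $t\to\infty$, then $\psi$ is strongly convex and
\[
 \mult(\mH_\Phi^*)=\Alg(\mH_{\psi\circ\log})\ne\Hi.
\]
In every other case $\mult(\mH_\Phi^*)=\Hi$.
\end{corollary}

\begin{proof}
In the second case $\psi(s)=\infty$ for large $s$, so $\mW$ consists of the bounded nonnegative functions. In the first case $\psi$ is finite, so $\mW$ contains unbounded functions. The algebra $X(\mW)$ contains $\mH_{\psi\circ\log}$. Conversely, let $g\in X(\mW)$ and $w=\log_+|g|$. Then $g=g_0[e^{w/n}]^n$ with $\|g_0\|_\infty\le1$, and all the factors lie in $\mH_{\psi\circ\log}$ when $n$ is large.
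\end{proof}

\begin{remarks}
1) The lower bounds of \cite{H10} are built from increasing functions $\gamma_1$ with $\vp(t+\gamma_1(t))\le c\vp(t)$ for large $t$. By \eqref{eq:tangent}, such a function satisfies $\gamma_1(t)\le\gamma_1(s)\le(c-1)\vp(s)/\vp'(s)$ for $s\ge t$. Hence $\gamma_1\le(c-1)\gamma$ for large $t$. In view of \eqref{eq:adm}, $\gamma$ is, up to a constant, the largest nondecreasing function with this property.

2) The class $\mH_\Phi$ equals $\mH_\Phi^*$ under $\tilde\Delta_2$. If $\tilde\Delta_2$ fails, then $\mult(\mH_\Phi)$ is the closed unit ball of $\Hi$. One inclusion is obvious. For the other, let $\log|g|\ge\eps>0$ on a set $E$ of positive measure. As $\vp'/\vp$ is unbounded at infinity, there are $t_n$ with $\vp(t_n)\ge1/|E|$ and $\vp'(t_n)\ge2^n\vp(t_n)$. Choose disjoint $E_n\subset E$ with $|E_n|=2^{-n}/\vp(t_n)$. Then $f=[\exp\sum t_n\chi_{E_n}]$ lies in $\mH_\Phi$, whereas $\int\Phi(|fg|)\ge\sum\eps\vp'(t_n)|E_n|=\infty$.
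\end{remarks}

{\bf Examples.} Let $\vp(t)=e^{t^\alpha}$ for large $t$, where $0<\alpha<1$. Then $1+\gamma(t)\asymp1+t^{1-\alpha}$, and (d) gives
\begin{equation}\label{eq:model}
 \mW=\Big\{w\ge0:\int\exp\big(\eps w^{\alpha/(1-\alpha)}\big)<\infty\text{ for some }\eps>0\Big\}.
\end{equation}
So Hartmann's sufficient condition is also necessary. For $\alpha=1/2$ this reads
\[
 \mult(\mH_\Phi)=\bigcup_{p>0}H^p.
\]
Next let $\vp(t)=\exp(t/\log_kt)$ for large $t$, where the subscript denotes $k$-fold iteration. Then $\gamma(t)\asymp\log_kt$ at infinity. The multipliers are the $g\in N^+$ such that $\exp_k(|g|^\eps)$ is integrable for some $\eps>0$.

\section{Orderings and realization of multiplier algebras}\label{S4}

A sufficient condition for one multiplier algebra to lie in another is given in \cite[Proposition 4.1]{H10}. We can now give a necessary and sufficient one, and list the algebras which occur.

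\begin{proposition}
{\rm(1)} Let $\psi_i$ be associated with $\vp_i$ by \eqref{eq:Theta}, $i=1,2$. Then $\mult(\mH^*_{\Phi_1})\subset\mult(\mH^*_{\Phi_2})$ if and only if $\psi_2(s)\le\psi_1(Ks)$ for some $K>0$ and all large $s$.

{\rm(2)} The multiplier algebras of Hardy-Orlicz spaces are exactly $\Hi$ and the algebras $\Alg(\mH_{\psi_0\circ\log})$ with $\psi_0$ strongly convex.
\end{proposition}

\begin{proof}
(1) By Theorem \ref{thm:mult}, the inclusion means that the Orlicz space of $\psi_1$ is contained in that of $\psi_2$. If both functions are finite, the stated inequality is the classical criterion for this \cite[Theorem 13.1]{KR}. If $\psi_1$ takes the value $\infty$, both assertions are true. If only $\psi_2$ does, both are false.

(2) By Corollary \ref{cor:mult}, it remains to realize a given $\psi_0$, which we may take normalized. Let $\theta(x)=\sup_{s\ge0}(sx-\psi_0(s))$ for $x\ge1$, and $\theta(x)=\theta(1)x^2$ on $[0,1]$. This is an increasing homeomorphism of $[0,\infty)$, and $\int dy/\theta^{-1}(y)$ converges at $0$ and diverges at $\infty$. Define $\vp$ on $[0,\infty)$ by
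\[
 \int_0^{\vp(t)}\frac{dy}{\theta^{-1}(y)}=t,
\]
and extend it by $0$. Then $\vp'=\theta^{-1}\circ\vp$, so $\vp$ is normalized and $\Theta(x)=x+\theta(x)$. By convex duality $\psi(s)=\psi_0(s-1)+O(1)$. Hence $\psi$ and $\psi_0$ generate the same algebra.
\end{proof}

\section{Interpolation}\label{S5}

\begin{definition}\label{def:int}
A sequence $\Lambda$ of distinct points of $\DD$ is \emph{free interpolating} for $X$, written $\Lambda\in\Int X$, if every sequence $(a_\lambda)$ satisfying $|a_\lambda|\le|f(\lambda)|$ for some $f\in X$ belongs to the trace $X|\Lambda$.
\end{definition}

We study this notion for the vector spaces $\mH^*_\Phi$ and $\mH^\circ_\Phi$, and thus for $\mH_\Phi$ whenever it is a vector space. Interpolating $1$ at one point and $0$ at the others shows that $\Lambda$ must be a Blaschke sequence, which we assume from now on. Let $b_\lambda$ be the Blaschke factor vanishing at $\lambda$.

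\subsection{The general characterization}
We first reduce the problem to one about positive harmonic functions. The idea of splitting $\Lambda$ in two comes from \cite{H07}, where Hoffman's factorization is used. We use instead the partition of Mills' lemma (see \cite[Chapter X]{Ga}). For the converse we use the Jones-Vinogradov interpolation formula (see \cite{Jo}). Both arguments are short, and we include them.

\begin{proposition}\label{prop:solid}
Let $\mV$ be solid. Then $\Lambda\in\Int X(\mV)$ if and only if the following holds for some, or equivalently for every, $\eps>0$:
\begin{equation}\label{eq:absorb}
 \forall u\in\mV\ \ \exists v\in\mV:\qquad
 P[v](\lambda)\ge P[u](\lambda)+\eps D_\lambda,\quad\lambda\in\Lambda.
\end{equation}
In that case $X(\mV)|\Lambda$ is the set of all $(a_\lambda)$ such that $\log_+|a_\lambda|\le P[u](\lambda)$ on $\Lambda$ for some $u\in\mV$.
\end{proposition}

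\begin{proof}
Iteration shows that \eqref{eq:absorb} does not depend on $\eps$.

Suppose $\Lambda\in\Int X(\mV)$. Give each pair $\{\lambda,\mu\}$ of distinct points the symmetric weight $\log(1/|b_\mu(\lambda)|)$. The total weight at $\lambda$ is $D_\lambda<\infty$. Colour the first $n$ points with two colours so that the total weight of the two-coloured pairs is maximal. Changing one colour cannot increase this total. So, among these $n$ points, at least half of the weight at each point goes to the opposite colour. A diagonal argument and dominated convergence give a partition $\Lambda=\Lambda_1\cup\Lambda_2$ with
\[
 \log\frac1{|B_{\Lambda\setminus\Lambda_i}(\lambda)|}\ge\frac12D_\lambda,\qquad\lambda\in\Lambda_i,\ i=1,2.
\]
Given $u\in\mV$, choose $f_i\in X(\mV)$ equal to $[e^u]$ on $\Lambda_i$ and to $0$ on $\Lambda\setminus\Lambda_i$. Put $v=\max_i\log_+|f_i|\in\mV$. Since $f_i/B_{\Lambda\setminus\Lambda_i}\in N^+$, we have for $\lambda\in\Lambda_i$
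\[
 P[v](\lambda)\ge\log\Big|\frac{f_i(\lambda)}{B_{\Lambda\setminus\Lambda_i}(\lambda)}\Big|\ge P[u](\lambda)+\frac12D_\lambda .
\]

Conversely, assume \eqref{eq:absorb}. Order $\Lambda=\{\lambda_n\}$ by nondecreasing modulus, and set
\begin{gather*}
 A_n(z)=\sum_{k\ge n}(1-|\lambda_k|^2)\frac{1+\bar\lambda_kz}{1-\bar\lambda_kz},\\
 F_n(z)=\Big(\frac{1-|\lambda_n|^2}{1-\bar\lambda_nz}\Big)^2B_{\Lambda\setminus\{\lambda_n\}}(z)\,e^{-A_n(z)}.
\end{gather*}
With $y_k=(1-|\lambda_k|^2)^2/|1-\bar\lambda_kz|^2$ we have $\operatorname{Re}A_n(z)\ge\sum_{k\ge n}y_k$. Therefore
\[
 \sum_n|F_n(z)|\le\sum_ny_n\exp\Big(-\sum_{k\ge n}y_k\Big)\le\int_0^\infty e^{-t}\,dt=1.
\]
For $k\ge n$ we have $1-|\lambda_k\lambda_n|^2\le2(1-|\lambda_n|^2)$, and so
\[
 \operatorname{Re}A_n(\lambda_n)\le2\sum_{k\ge n}\big(1-|b_{\lambda_k}(\lambda_n)|^2\big)\le2+4D_{\lambda_n}.
\]
Thus $|F_n(\lambda_n)|\ge\exp(-2-5D_{\lambda_n})$.

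Now let $\log_+|a_n|\le P[u](\lambda_n)$ with $u\in\mV$. Take $v$ from \eqref{eq:absorb} with $\eps=5$, and put $G=[e^v]$. In
\[
 f=G\sum_n\frac{a_n}{G(\lambda_n)F_n(\lambda_n)}F_n
\]
the coefficients are bounded by $e^2$. Hence $f\in G\Hi\subset X(\mV)$, and $f(\lambda_n)=a_n$. Finally, every $f\in N^+$ satisfies $\log_+|f(z)|\le P[\log_+|f|](z)$. This identifies the trace and shows that $\Lambda\in\Int X(\mV)$.
\end{proof}

\begin{theorem}\label{thm:int}
Let $\vp$ be any normalized strongly convex function and $\Lambda$ a Blaschke sequence. The following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda\in\Int\mH_\Phi^*$.
\item[(a$'$)] $\Lambda\in\Int\mH_\Phi^\circ$.
\item[(b)] There are $r,C>0$ such that $\sum c_\lambda D_\lambda\le C$ for all finitely supported $c\ge0$ with $\int\Theta(Sc)\le r$.
\item[(c)] $\sum c_\lambda D_\lambda<\infty$ for all $c\ge0$ with $\int\Theta(Sc)<\infty$.
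\end{itemize}
The traces are then given by Proposition \ref{prop:solid} with $\mV=\mU^*$ and $\mV=\mU^\circ$.
\end{theorem}

\begin{proof}
(a), (a$'$) or (c) $\Rightarrow$ (b). Suppose (b) fails. Choose finitely supported $c^n\ge0$, $n\ge1$, with
\[
 \int\Theta(Sc^n)\le2^{-n},\qquad\sum_\lambda c^n_\lambda D_\lambda\ge2^n.
\]
Let $u\in\mU^\circ$ be given by Lemma \ref{lem:test} for $h_n=Sc^n$. Under (a) or (a$'$), Proposition \ref{prop:solid} provides $v\in\mU^*$ with $D_\lambda\le P[v-u](\lambda)$. Then $\int(v-u)h_n\ge2^n$, contrary to the lemma.

To see that (c) fails too, put $c=\sum2^{-n}c^n$. Then $\sum c_\lambda D_\lambda=\infty$. On the other hand $Sc\le\sup_nh_n$, so $\int\Theta(Sc)\le\sum_n\int\Theta(h_n)\le1$.

(b) $\Rightarrow$ (c). If $\int\Theta(Sc)<\infty$, then by dominated convergence the integral is at most $r$ after deleting finitely many terms of $c$. Apply (b) to the finite parts of what remains.

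(b) $\Rightarrow$ (a) and (a$'$). Let $\mV$ be $\mU^*$ or $\mU^\circ$, and let $u\in\mV$. We prove \eqref{eq:absorb} with $\eps=r/(4C)$.

We begin with an auxiliary function $\sigma(t)=t+\kappa(t)$, $t\ge0$. If $\mV=\mU^*$, take $\kappa=0$. If $\mV=\mU^\circ$, choose $N_k>0$ with $N_{k+1}\ge N_k+1$ and $\int_{\{u\ge N_k\}}\vp(u+k)\le2^{-k}$. Let $\kappa$ vanish on $[0,N_1]$, equal $k-1$ at $N_k$, and be affine in between. Then $\kappa\to\infty$ and $\int\vp(\sigma(u))<\infty$. In both cases $\sigma$ is a homeomorphism of $[0,\infty)$ with slopes between $1$ and $2$. By dominated convergence, for large $N$ the function $u_0=(u-N)_+$ satisfies
\[
 \int\vp(\sigma(u_0))\le r/4 .
\]
Moreover,
\begin{equation}\label{eq:half}
 \vp'(\sigma(t))(t-s)\ge\tfrac12\vp(\sigma(t))-\vp(\sigma(s)),\qquad s,t\ge0.
\end{equation}
Indeed, $t-s=\eta(\sigma(t)-\sigma(s))$ with $\frac12\le\eta\le1$. By \eqref{eq:tangent}, the left hand side is then at least $\eta\vp(\sigma(t))-\eta\vp(\sigma(s))$.

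Let $\mK$ be the closed convex hull in $L^1$ of $\{v\ge0:\int\vp(\sigma(v))\le r\}$. By convexity and Fatou's lemma, $\int\vp(v)\le r$ on $\mK$. So $\mK$ is uniformly integrable and contained in $\mU^*$. If $\kappa\to\infty$, then for each $a>0$ there is $C_a$ with $\vp(t+a)\le\vp(\sigma(t))+C_a$ for $t\ge0$, and in the same way $\int\vp(v+a)\le r+C_a$ on $\mK$. Thus $\mK\subset\mV$ in both cases.

Take a nonzero finitely supported $c\ge0$, and rescale it so that $h=Sc$ satisfies $\int\Theta(h)=r$. The function $v=\sigma^{-1}(\tau(h))$ belongs to $\mK$, and $h=\vp'(\sigma(v))$. By \eqref{eq:half} and (b),
\[
 \int(1+v-u_0)h\ge\int h+\frac12\int\vp(\tau(h))-\frac r4\ge\frac r4\ge\eps\sum_\lambda c_\lambda D_\lambda .
\]
Lemma \ref{lem:minimax} now gives a single $v\in\mK$ with $P[v](\lambda)\ge P[u_0](\lambda)-1+\eps D_\lambda$ for all $\lambda\in\Lambda$. Since $u\le u_0+N$, the function $v+N+1\in\mV$ is as required in \eqref{eq:absorb}.
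\end{proof}

\subsection{When simpler conditions characterize interpolation}
Let $I_\lambda$ be the arc of measure $1-|\lambda|$ centred at $\lambda/|\lambda|$, with $I_0=\T$. For an absolute constant $c_0>0$,
\begin{equation}\label{eq:poisson}
 \frac{c_0}{1-|\lambda|}\chi_{I_\lambda}\le P_\lambda\le\frac2{1-|\lambda|}.
\end{equation}
Put $M_\Lambda=\sup_\lambda D_\lambda\chi_{I_\lambda}$, and consider three conditions:
\begin{itemize}
\item[(C)] $\sup_\lambda D_\lambda<\infty$;
\item[(M)] $M_\Lambda\in\mW$;
\item[(H)] $D_\lambda\le P[w](\lambda)$ on $\Lambda$ for some $w\in\mW$.
\end{itemize}
By Proposition \ref{prop:solid}, (H) means that $\Lambda$ is free interpolating for the algebra $X(\mW)$. Equivalently, all bounded sequences on $\Lambda$ can be interpolated by multipliers. Using \eqref{eq:poisson} we see that, for every $\vp$,
\[
 \mathrm{(C)}\ \Longrightarrow\ \mathrm{(M)}\ \Longrightarrow\ \mathrm{(H)}\ \Longrightarrow\ \Lambda\in\Int\mH^*_\Phi.
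\]

\begin{theorem}\label{thm:three}
Let $\vp$ be any normalized strongly convex function.
\begin{enumerate}
\item Condition {\rm(C)} characterizes $\Int\mH_\Phi^*$ if and only if $\vp$ satisfies $(V_2)$.
\item Condition {\rm(H)} characterizes $\Int\mH_\Phi^*$ if and only if there is $K\ge1$ such that
\begin{equation}\label{eq:R}
 \rho(x)\le K\rho(y)\qquad\text{whenever }y\ge Kx\ge0.
\end{equation}
\item Condition {\rm(M)} characterizes $\Int\mH_\Phi^*$ if and only if \eqref{eq:R} holds and $\rho$ is doubling, that is, $\sup_x\rho(2x)/\rho(x)<\infty$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:R} holds whenever $\log\vp$ is concave near infinity. It also holds for big Hardy-Orlicz spaces, where $\vp(t)/\vp'(t)\asymp t$ at infinity. So the characterizations in \cite{H99} and \cite{H07} are special cases of the ``if'' parts of (1) and (2).

As in \cite[Section 6]{H10}, our counterexamples consist of pairs of close points.

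\begin{lemma}\label{lem:pairs}
Let $0<d_n<1$, $d_{n+1}\le d_n/8$ and $m_n\ge2$. Put $\lambda_n=1-d_n$, define $\lambda_n'\in(\lambda_n,1)$ by $|b_{\lambda_n}(\lambda_n')|=e^{-m_n}$, and let $\Lambda=\bigcup_n\{\lambda_n,\lambda_n'\}$. Then both points $\lambda$ of the $n$-th pair satisfy
\[
 d_n/2\le1-\lambda\le d_n,\qquad m_n\le D_\lambda\le Am_n,
\]
with an absolute constant $A$. If $d_n=1/\Theta(x_n)$ and $\sum m_n/\rho(x_n)<\infty$, then $\Lambda\in\Int\mH_\Phi^*$.
\end{lemma}

\begin{proof}
We have $\lambda_n'-\lambda_n=e^{-m_n}(1-\lambda_n\lambda_n')\le2e^{-2}d_n<d_n/2$. For $0<d'<d<1$,
\[
 |b_{1-d}(1-d')|\ge\frac{d-d'}{d+d'} .
\]
For points taken from pairs $n<k$ we have $d'/d\le2\cdot8^{n-k}$. Hence the other pairs contribute at most an absolute constant to $D_\lambda$.

If $\int\Theta(Sc)\le1/2$ and $\lambda$ is in the $n$-th pair, then \eqref{eq:poisson} gives $\Theta(c_0c_\lambda/d_n)\le1/d_n=\Theta(x_n)$. Thus $c_0c_\lambda\le d_nx_n=1/\rho(x_n)$, and condition (b) of Theorem \ref{thm:int} holds.
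\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
For $\Lambda\in\Int\mH^*_\Phi$, the letters $r,C$ denote the constants in Theorem \ref{thm:int}(b).

(1) Condition $(V_2)$ is equivalent to the boundedness of $\rho$. Indeed, it gives $a\vp'(t)\ge\vp(t)-\vp(t-a)\ge\vp(t)/2$ for large $t$, and the converse follows by integrating $\vp'/\vp$.

If $\rho\le K$, then $\int\Theta(rP_\lambda/K)\le r$. So $D_\lambda\le CK/r$ for every free interpolating sequence. If $\rho$ is unbounded, choose rapidly increasing $x_n$ with $\rho(x_n)\ge4^n$. Lemma \ref{lem:pairs}, with $d_n=1/\Theta(x_n)$ and $m_n=2^n$, gives a free interpolating sequence which violates (C).

(2) The function $\rho_*(x)=\inf_{y\ge x}\rho(y)\ge1$ is continuous and nondecreasing, and
\begin{equation}\label{eq:star1}
 \psi(\rho_*(x))=\sup_{y\ge0}y\big(\rho_*(x)-\rho(y)\big)\le x\rho_*(x),
\end{equation}
because the terms with $y\ge x$ are nonpositive. Assume \eqref{eq:R}. Then also
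\begin{equation}\label{eq:star2}
 \Theta(x/K)\le x\rho_*(x).
\end{equation}
Let $\Lambda\in\Int\mH_\Phi^*$. The set $\mK=\{w\ge0:\int\psi(w)\le r\}$ is convex, closed in $L^1$ and uniformly integrable. Given a nonzero finitely supported $c\ge0$, rescale it so that $h=Sc$ satisfies $\int h\rho_*(h)=r$. By \eqref{eq:star2}, $\sum c_\lambda D_\lambda\le CK$. By \eqref{eq:star1}, $w=\rho_*(h)$ belongs to $\mK$, and
\[
 \int wh=r\ge\frac r{CK}\sum_\lambda c_\lambda D_\lambda .
\]
Lemma \ref{lem:minimax} yields (H).

Now suppose that \eqref{eq:R} fails for every $K$. A pair $x,y$ violating it has $\rho(x)>K$, so $x\to\infty$ as $K\to\infty$. We can therefore find $x_n$, increasing as fast as we wish, and $y_n$ such that
\[
 y_n\ge4^nx_n,\qquad\rho(x_n)\ge4^n\rho(y_n).
\]
Lemma \ref{lem:pairs}, with $d_n=1/\Theta(x_n)$ and $m_n=2^{-n}\rho(x_n)\ge2$, gives $\Lambda\in\Int\mH_\Phi^*$. Let $w\in\mW$, say $Q=\int\psi(\eps w)<\infty$. Integrating $\eps w\le\rho(y_n)+\psi(\eps w)/y_n$ against $P_{\lambda_n}\le2\Theta(x_n)$, we get
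\[
 \eps P[w](\lambda_n)\le\rho(y_n)+2Q\frac{\Theta(x_n)}{y_n}\le(1+2Q)4^{-n}\rho(x_n)=o(m_n).
\]
Hence (H) fails.

(3) Assume \eqref{eq:R}, and let $\rho(2x)\le L\rho(x)$ with $L\ge2$. Then
\[
 \psi(Ls)=\sup_{x\ge0}\big(2Lsx-\Theta(2x)\big)\ge2L\psi(s).
\]
We recall why the Hardy-Littlewood maximal operator $\mM$ then maps $\mW$ into itself. This is clear if $\mW$ consists of bounded functions, so let $\psi$ be finite. The weak type estimate $|\{\mM w>2s\}|\le A_1s^{-1}\int_{\{w>s\}}w$ gives
\begin{align*}
 \int\psi(\mM w/2)&\le\sum_{j\ge0}\psi(L^{j+1})\,|\{\mM w>2L^j\}|\\
 &\le A_1\int w\sum_{j\ge0,\ L^j<w}\frac{\psi(L^{j+1})}{L^j}\le2A_1\int\psi(Lw).
\end{align*}
In the inner sum each term is at least twice the preceding one, and the last is at most $\psi(Lw)/w$. After rescaling $w$, this proves $\mM\mW\subset\mW$. If $\Lambda\in\Int\mH^*_\Phi$, then (H) holds by (2), with some $w\in\mW$. The nontangential maximal estimate for Poisson integrals \cite[Chapter I]{Ga} gives $M_\Lambda\le A_2\mM w$, so (M) holds.

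Conversely, suppose that (M) is necessary for free interpolation. Then so is (H), and \eqref{eq:R} holds. As $\rho_*(x)\le\rho(x)\le K\rho_*(Kx)$, it suffices to prove that $\rho_*$ is doubling. If it is not, choose $x_n\ge1$ with $q_n:=\rho_*(2x_n)/\rho_*(x_n)\ge\exp(4^n)$, and set
\[
 s_n=\frac{2^{-n}}{x_n\rho_*(2x_n)},\qquad t_n=q_ns_n=\frac{2^{-n}}{x_n\rho_*(x_n)}\le\frac12.
\]
Let $J(d)$ be the arc of measure $d$ centred at $1$, and let
\[
 w=2+\sup_n\rho_*(2x_n)\chi_{J(s_n)}.
\]
By \eqref{eq:star1}, $\int\psi(w-2)\le\sum_n2^{1-n}$, so $w\in\mW$. Construct $\Lambda$ as in Lemma \ref{lem:pairs}, with $d_k=8^{-k}$ and $m_k=P[w](1-d_k)$, $k\ge1$. By Harnack's inequality $\Lambda$ satisfies (H), and so it is free interpolating.

If $d_k\ge s_n$, then \eqref{eq:poisson} shows that $M_\Lambda\ge m_k\ge c_02^{-n}/(x_nd_k)$ on $J(d_k)$. Summing over the disjoint sets $J(d_k)\setminus J(d_{k+1})$ with $s_n\le d_k\le t_n$, we obtain
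\[
 x_n\int_{J(t_n)}M_\Lambda\ge\frac78c_02^{-n}\Big(\frac{\log q_n}{\log8}-1\Big)\longrightarrow\infty .
\]
On the other hand, for every $\eps>0$, \eqref{eq:young} and \eqref{eq:star2} give
\[
 \frac{\eps x_n}K\int_{J(t_n)}M_\Lambda\le\int\psi(\eps M_\Lambda)+t_n\Theta(x_n/K)\le\int\psi(\eps M_\Lambda)+2^{-n}.
\]
Thus $M_\Lambda\notin\mW$, a contradiction.
\end{proof}

\subsection{Consequences and examples}
Condition $(V_2)$ implies $\vp(t)\ge e^{pt}$ for some $p>0$ and all large $t$. Part (1) of Theorem \ref{thm:three} therefore gives the following.

\begin{corollary}
A Hardy-Orlicz space $\mH^*_\Phi$ which is contained in no $H^p$, $p>0$, has a free interpolating sequence violating the Carleson condition. In particular, Questions \ref{q1} and \ref{q2} have affirmative answers.
\end{corollary}

For $\vp(t)=e^{t^\alpha}$ we have $\rho(x)\asymp(\log(e+x))^{(1-\alpha)/\alpha}$, so part (3) applies. Writing \eqref{eq:model} in terms of the distribution function of $M_\Lambda$, we obtain the solution of the case singled out in \cite{H07}.

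\begin{corollary}\label{cor:model}
Let $\vp(t)=e^{t^\alpha}$ for large $t$, where $0<\alpha<1$. A Blaschke sequence $\Lambda$ is free interpolating for $\mH_\Phi$ if and only if there are $A,\eps>0$ such that
\[
 \Big|\bigcup_{\lambda:\,D_\lambda>s}I_\lambda\Big|\le A\exp\big(-\eps s^{\alpha/(1-\alpha)}\big),\qquad s>0.
\]
For $\alpha=1/2$ this says that the arcs $I_\lambda$ with $|B_{\Lambda\setminus\{\lambda\}}(\lambda)|<\delta$ cover a set of measure $O(\delta^\eps)$.
\end{corollary}

{\bf Example.} The Carleson condition can fail to be necessary even inside the scale of Hardy spaces. Let $\vp$ be the continuous function which equals $e^{2t}$ for $t\le4$, is affine with slope $2\vp(4^n)$ on each interval $[4^n,4^n+n]$, $n\ge1$, and satisfies $\vp'=2\vp$ elsewhere. It is convex, it satisfies $\tilde\Delta_2$, and $2t-O(\log^2t)\le\log\vp(t)\le2t$. Hence
\[
 H^2\subset\mH_\Phi\subset\bigcap_{p<2}H^p.
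\]
For each fixed $a>0$ we have $\vp(4^n+n)/\vp(4^n+n-a)\to1$, so $(V_2)$ fails. Both this failure and the relation $\log\vp(t)\sim2t$ survive normalization. By Corollary \ref{cor:mult} and Theorem \ref{thm:three}, $\mult(\mH_\Phi)=\Hi$, and yet $\mH_\Phi$ has free interpolating sequences which are not Carleson sequences.

\end{document}
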